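# A short proof of Niemiec's theorems on universal valued Abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the existence and uniqueness of Niemiec's groups $\mathbb G_r(N)$, and of his extension theorem for homomorphisms with relatively compact range, including its quantitative clauses. In place of the rational Fraïssé limit we use an existential closure property that treats finite and compact subgroups at once. The same construction, with an averaging argument, proves his theorem on pseudovector structures.

## 1. Statements and background

All groups are Abelian. A *semivalue* on a group is a function $|\cdot|$ into $[0,\infty)$ with $|0|=0$, $|-x|=|x|$ and $|x+y|\le|x|+|y|$. It is a *value* if it vanishes only at $0$. A semivalue induces a value on the quotient by its null subgroup, the *separated quotient*. An *embedding* is an isometric homomorphism.

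Fix $r\in\{1,\infty\}$ and $N\in\{0,2,3,\dots\}$. Let $\mathcal C$ be the class of separable valued groups in which every $x$ satisfies
$$|x|\le r,\qquad Nx=0,\qquad \lim_{n\to\infty}|nx|/n=0 .$$
This is Niemiec's class $\mathfrak G_r(N)$. It is closed under subgroups and unions of increasing sequences. It is also closed under completions, since $|nx|/n\le|x-y|+|ny|/n$. An *extension* of a group $A\in\mathcal C$ is a member of $\mathcal C$ containing $A$ as a valued subgroup.

Theorems A and B below are the two main results of [N], Theorems 1.1 and 1.2. We use the numbering of the March 2011 arXiv version.

**Theorem A.** *Up to isometric isomorphism there is exactly one valued group $\mathbb G=\mathbb G_r(N)$ with the following properties.*

- **(G1)** *$\mathbb G$ is complete and belongs to $\mathcal C$.*
- **(G2)** *Let $H\in\mathcal C$ be finite, $K\le H$, $\varphi:K\to\mathbb G$ an embedding and $0<\varepsilon<1$. Then some homomorphism $g:H\to\mathbb G$ satisfies $|gx-\varphi x|\le\varepsilon$ on $K$ and $(1-\varepsilon)|y|\le|gy|\le(1+\varepsilon)|y|$ on $H$.*
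- **(G3)** *The torsion elements are dense in $\mathbb G$. (This is automatic if $N\ne0$.)*

A *modulus* is a nondecreasing subadditive function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=\omega(0)=0$. Moduli are continuous, and a nonzero modulus vanishes only at $0$. Call a triple of moduli $(\omega,\rho,\tau)$ *compatible* if $\omega,\rho\not\equiv0$,
$$\tau(t)+\rho(s)\le\rho(\omega(t)+s)\qquad(s,t\ge0),$$
and, when $r=1$, also $\tau(1)\le\rho(1)$.

**Theorem B.** **(a)** *Let $K$ be a closed subgroup of $H\in\mathcal C$, and let $\varphi:K\to\mathbb G$ be a continuous homomorphism with relatively compact range. Put $d(x)=\operatorname{dist}(x,\ker\varphi)$ for $x\in H$.*

*(i) There is a compatible triple $(\omega,\rho,\tau)$ such that, on $K$,*
$$|\varphi x|\le\omega(|x|),\tag{U}$$
$$\tau(d(x))\le\rho(|\varphi x|).\tag{L}$$
*If $\varphi$ is open onto its range, one can take $\tau\not\equiv0$.*

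*(ii) Let $\omega$ be any nonzero modulus satisfying (U) on $K$. Then $\varphi$ extends to a continuous homomorphism $H\to\mathbb G$ that has the same kernel and satisfies (U) on $H$. This one extension satisfies (L) on $H$ whenever $(\omega,\rho,\tau)$ is compatible and (L) holds on $K$.*

*In particular, if $\varphi$ is an embedding, it extends to an embedding of $H$.*

**(b)** *Every topological isomorphism between compact subgroups of $\mathbb G$ extends to a topological automorphism of $\mathbb G$. Moreover, let $K\le\mathbb G$ be compact, let $(\omega,\tau,\mathrm{id})$ and $(\tau,\omega,\mathrm{id})$ be compatible, and let a homomorphism $\varphi:K\to\mathbb G$ satisfy*
$$|\varphi x|\le\omega(|x|),\qquad|x|\le\tau(|\varphi x|).\tag{M}$$
*Then $\varphi$ extends to an automorphism satisfying (M) on $\mathbb G$. In particular, if $\varphi$ is an embedding, it extends to an isometric automorphism.*

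A *pseudovector (PV) group* is a group with endomorphisms $x\mapsto t*x$, $t\ge0$, such that $0*x=0$, $1*x=x$ and $(st)*x=s*(t*x)$. A valued PV group is *normed* if $|t*x|=t|x|$, and *subnormed* if $|x|\le|t*x|\le t|x|$ for $t\ge1$. It is *topological* if $*$ is jointly continuous. We also prove Theorem 1.3 of [N].

**Theorem C.** *Every nonzero normed (respectively, subnormed) topological PV group in $\mathcal C$ can be enlarged to a normed (respectively, subnormed) topological PV group that, as a valued group, is isometrically isomorphic to $\mathbb G$.*

### Previous work

Shkarin [S] constructed the group now denoted $\mathbb G_\infty(0)$ and proved its topological universality. Theorems A–C are due to Niemiec [N], whose proof is the only one I know that gives them in full. Doucha [D] and Codenotti–Lupini [CL] realize these groups as generic completions of countable groups. The latter paper covers all $r$ and $N$, and quotes Niemiec's characterization and extension theorems. Ben Yaacov's metric Fraïssé theory [BY] gives existence, uniqueness and approximate homogeneity in a general setting. It does not by itself give exact extension from compact subgroups.

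### What is new

The contribution is the proof, which makes three simplifications.

1. **Existence needs no amalgamation and no rational values.** We solve every open condition that can be solved. The resulting property passes to the completion by the triangle inequality. This removes the rational Fraïssé limit and the work of eliminating rationality [N, 2.6, 3.2–3.5].

2. **Finite and compact subgroups are treated together.** Our closure property concerns *subsets*, so a compact subgroup can be replaced by a finite net. We never approximate compact subgroups by finite subgroups in the Hausdorff metric [N, 4.1–4.2]. One gluing formula replaces three amalgamation lemmas [N, 2.19–2.21], and one iteration replaces two [N, 3.7–3.8, 4.3–4.5].

3. **PV actions are made continuous by averaging.** Lemma 7 replaces the theory of Lipschitz elements and the long combinatorial estimates of [N, 6.8–6.14].

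Several ingredients are borrowed ideas, and all are proved here. Existential closure is classical [H, Ch. 8]; compare [BH] for the Gurariĭ space. Improving an approximate embedding by gluing and then iterating is the method of [N] and [KS]. Lemma 5 and the reduction of Theorem B to its isometric case follow [N, 2.7, 2.8, 2.12, §4]. The further geometric and topological results of [N] are not treated.

## 2. Existence and uniqueness

**Lemma 1 (gluing).** *Let $A,B\in\mathcal C$, let $Z$ be a group with a semivalue $c$, and let $\alpha:Z\to A$ and $\beta:Z\to B$ be homomorphisms with $|\alpha z|\le|\beta z|+c(z)$ for all $z$. Then there are an extension $D$ of $A$ and a homomorphism $j:B\to D$ with*
$$|\alpha z-j\beta z|\le c(z)\qquad(z\in Z).$$
*If also $|\beta z|\le|\alpha z|+c(z)$ for all $z$, then $j$ can be taken to be an embedding.*

*Proof.* On $A\oplus B$ consider the semivalue
$$\|(a,b)\|=\min\Big\{r,\ \inf_{z\in Z}\big(|a-\alpha z|+|b+\beta z|+c(z)\big)\Big\}.$$
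Clearly $\|(\alpha z,-\beta z)\|\le c(z)$ and $\|(a,b)\|\le\min\{r,|a|+|b|\}$. The second bound shows that the separated quotient $D$ belongs to $\mathcal C$. For every $z$,
$$|a|\le|a-\alpha z|+|\alpha z|\le|a-\alpha z|+|\beta z|+c(z),$$
so $\|(a,0)\|=|a|$. Let $jb$ be the class of $(0,b)$. Under the extra hypothesis, $\|(0,b)\|=|b|$ by symmetry. ∎

**Definition.** A group $G\in\mathcal C$ is *existentially closed* (e.c.) if the following holds. For every homomorphism $u$ from a finite group $F$ into an extension of $G$, every totally bounded set $X\subseteq G$ and every $\varepsilon>0$, there is a homomorphism $f:F\to G$ with
$$\big|\,|x+fy|-|x+uy|\,\big|\le\varepsilon\qquad(x\in X,\ y\in F).\tag{E}$$

**It suffices to test finite subsets $X$ of a fixed dense set.** Indeed, moving $x$ by at most $\varepsilon/3$ changes the left side of (E) by at most $2\varepsilon/3$, whatever $f$ is. So we may replace $X$ by a finite $\varepsilon/3$-net taken from the dense set, and $\varepsilon$ by $\varepsilon/3$.

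**Lemma 2.** *There is a complete e.c. group with dense torsion.*

*Proof.* We build finite groups $0=G_0\le G_1\le\cdots$ in $\mathcal C$. A *task* is a triple $(X,F,U)$, where $X$ is a finite subset of some $G_n$, $F$ is a finite group (one from each isomorphism class), and $U\subseteq\mathbb R^{X\times F}$ is an open box with rational endpoints. A homomorphism $u$ from $F$ into an extension of $G_n$ *solves* the task if $(|x+uy|)_{x,y}\in U$.

Each $G_n$ gives countably many tasks. We can therefore schedule them so that each task of $G_n$ is treated at some step $m\ge n$. At that step, if some $u$ solves the task in an extension of $G_m$, put $G_{m+1}=G_m+u(F)$. Otherwise put $G_{m+1}=G_m$.

Let $G$ be the completion of $\bigcup_nG_n$. An extension of $G$ is an extension of every $G_m$. So a task solvable in an extension of $G$ was solved at its scheduled step. Taking small boxes gives (E) for finite $X\subseteq\bigcup_nG_n$, which suffices. ∎

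**Lemma 3.** *A group $G$ satisfying (G1)–(G3) is e.c.*

*Proof.* By (G3), it suffices to test finite sets of torsion elements, and hence finite subgroups $X$. Then $H=X+u(F)$ is finite. Apply (G2), with error $\delta$, to the inclusion $X\to G$. This gives $g:H\to G$, and we put $f=gu$. The left side of (E) is at most
$$|x-gx|+\big|\,|g(x+uy)|-|x+uy|\,\big|\le\delta\big(1+\max_{h\in H}|h|\big),$$
which is at most $\varepsilon$ for small $\delta$. ∎

**Proposition 4.** *Let $G$ be complete and e.c. Let $L=K+F\in\mathcal C$, where $K$ is a totally bounded subgroup and $F$ is a finite subgroup. Then every embedding $\varphi:K\to G$ extends to an embedding $L\to G$.*

*Proof.* Define the error of a homomorphism $f:F\to G$ by
$$e(f)=\sup_{k\in K,\ y\in F}\big|\,|\varphi k+fy|-|k+y|\,\big|.$$
It is finite, being at most $\max_y(|fy|+|y|)$.

*Claim.* For every $f$ and $\varepsilon>0$ there is a homomorphism $f':F\to G$ with
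$$e(f')\le\varepsilon,\qquad|f'y-fy|\le e(f)+\varepsilon\quad(y\in F).$$

Apply Lemma 1 to $A=G$, $B=L$ and $Z=K\oplus F$, with
$$\alpha(k,y)=\varphi k+fy,\qquad\beta(k,y)=k+y,\qquad c(k,y)=\begin{cases}0&y=0,\\ e(f)&y\ne0.\end{cases}$$
Both inequalities of that lemma hold, by the definition of $e(f)$ and because $\varphi$ is isometric. We obtain an embedding $j$ of $L$ into an extension of $G$ with $j|_K=\varphi$ and $|jy-fy|\le e(f)$ on $F$.

Let $f'$ be given by (E) for $u=j|_F$ and the totally bounded set $X=\varphi(K)\cup f(F)$. Taking $x=\varphi k$ gives $e(f')\le\varepsilon$, because $|\varphi k+jy|=|k+y|$. Taking $x=-fy$ gives $|f'y-fy|\le|jy-fy|+\varepsilon$. This proves the claim.

Start with $f_0=0$ and apply the claim with $\varepsilon=2^{-1},2^{-2},\dots$. For $n\ge1$ we get $e(f_n)\le2^{-n}$ and $|f_{n+1}y-f_ny|\le2^{1-n}$. So $f_n$ converges to a homomorphism $f$ with $|\varphi k+fy|=|k+y|$ for all $k,y$. This identity shows that $k+y\mapsto\varphi k+fy$ is well defined and isometric. ∎

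**Proof of Theorem A.** The group of Lemma 2 satisfies (G1) and (G3). By Proposition 4 it satisfies (G2), even with no error.

Suppose $G$ and $G'$ both satisfy (G1)–(G3). They are e.c. by Lemma 3. Choose dense sequences of torsion elements $(a_n)$ in $G$ and $(b_n)$ in $G'$. Start with any isometric isomorphism between finite subgroups of $G$ and $G'$, for example $0\to0$. Apply Proposition 4 alternately to the current map and to its inverse, adding $a_n$ to the domain and then $b_n$ to the range. Both subgroups stay finite. The union of these maps is an isometric isomorphism between dense subgroups, and it extends to one from $G$ onto $G'$. ∎

*Remark.* Theorem A is also stated (see [CL]) with (G2) replaced by two conditions: every finite member of $\mathcal C$ embeds in $\mathbb G$, and isometric isomorphisms between finite subgroups extend to isometric automorphisms. We have just proved both. Conversely, they imply (G2): embed $H$, then move the copy of $K$ into place by an automorphism. So that formulation follows too.

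## 3. The extension theorem

**Lemma 5.** *Let $a\in A\in\mathcal C$ and $\varepsilon>0$. Some extension of $A$ contains a torsion element $b$ with $|a-b|\le\varepsilon$.*

*Proof.* We may assume that $a$ has infinite order, so $N=0$. Choose $m\ge2$ with $|ka|\le\varepsilon k$ for all $k\ge m$. Give every nonzero element of $B=\mathbb Z/m\mathbb Z$ the value $\max_{0<k<m}|ka|$. Lemma 1 applies with $Z=\mathbb Z$, $\alpha k=ka$, $\beta k=k\bmod m$ and $c(k)=\varepsilon|k|$. Take $b=j\beta(1)$. ∎

**Proposition 6.** *If $K$ is a totally bounded subgroup of $H\in\mathcal C$, every embedding $K\to\mathbb G$ extends to an embedding $H\to\mathbb G$.*

*Proof.* Let $(a_n)$ list a countable dense subset of $H$, each element infinitely often. Repeated use of Lemma 5 gives an extension of $H$ containing torsion elements $b_n$ with $|a_n-b_n|\le1/n$. The subgroups $K_n=K+\langle b_1,\dots,b_n\rangle$ are totally bounded, so Proposition 4 extends the embedding successively to all of them. By completeness of $\mathbb G$, it extends to the closure of $\bigcup_nK_n$, which contains $H$. ∎

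**Proof of Theorem B.** We use two elementary facts about moduli.

**(F1)** *Let $g,h$ be nonnegative functions on a set. If $g$ is bounded and $g(x)\to0$ as $h(x)\to0$, then $g\le\mu\circ h$ for some modulus $\mu$.*

Take $\mu(t)=\inf\{a+bt:\ a,b\ge0,\ g\le a+bh\}$. For each $a>0$, some $b$ is allowed. Thus $\mu$ is finite, concave and nondecreasing, with $\mu(0+)=\mu(0)=0$. Such a function is subadditive.

**(F2)** *If $\mu,\nu,\tau$ are moduli and $\tau\le\mathrm{id}$, then $(\omega,\rho,\tau)=(\mu+\mathrm{id},\nu+\mathrm{id},\tau)$ is compatible.*

Indeed, $\rho(\omega(t)+s)\ge\nu(s)+t+s\ge\rho(s)+\tau(t)$, and $\tau(1)\le1\le\rho(1)$.

*Part (a)(i).* By (F1), $|\varphi x|\le\mu(|x|)$ on $K$ for some modulus $\mu$. In general take $\nu=\tau=0$. If $\varphi$ is open onto its range, then $d(x)\to0$ as $|\varphi x|\to0$. In that case take $\tau=\min(\mathrm{id},1)$, and use (F1) to find $\nu$ with $\tau(d(x))\le\nu(|\varphi x|)$. Now apply (F2).

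*Part (a)(ii).* Define a semivalue on $H$ by
$$\lambda(x)=\min\Big\{r,\ \inf_{k\in K}\big(\omega(|x-k|)+|\varphi k|\big)\Big\}.$$
Then $\lambda(x)\le\omega(|x|)$, and (U) gives $\lambda(x)=|\varphi x|$ on $K$. If $\lambda(x)=0$, then $x\in\overline K=K$. So the null subgroup of $\lambda$ is $\ker\varphi$.

The separated quotient $(H/\ker\varphi,\lambda)$ lies in $\mathcal C$: it is a continuous image of $H$, and $\lambda(nx)/n\le\omega(|nx|/n)\to0$. The map $\varphi$ induces an embedding into $\mathbb G$ of the subgroup $K/\ker\varphi$, which is therefore totally bounded. Proposition 6 yields a homomorphism $\psi:H\to\mathbb G$ extending $\varphi$ with $|\psi x|=\lambda(x)$. Hence $\psi$ satisfies (U) and has kernel $\ker\varphi$.

Suppose $(\omega,\rho,\tau)$ is compatible and (L) holds on $K$. For $x\in H$ and $k\in K$ we have $d(x)\le|x-k|+d(k)$, so
$$\tau(d(x))\le\tau(|x-k|)+\rho(|\varphi k|)\le\rho\big(\omega(|x-k|)+|\varphi k|\big).$$
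If $r=1$, also $\tau(d(x))\le\tau(1)\le\rho(1)$. By continuity of $\rho$, we get $\tau(d(x))\le\rho(\lambda(x))=\rho(|\psi x|)$. The assertion about embeddings is Proposition 6.

*Part (b).* A homomorphism satisfying (M) on a compact subgroup $K$ is injective and has compact range. For any torsion element $a$, part (a)(ii) with the triple $(\omega,\tau,\mathrm{id})$ extends it to the compact group $K+\langle a\rangle$, preserving (M). The same applies to its inverse, with the triple $(\tau,\omega,\mathrm{id})$.

Going back and forth as in Theorem A gives an isomorphism between dense subgroups that satisfies (M). It is uniformly continuous in both directions, so it extends to an automorphism of $\mathbb G$, which satisfies (M) by continuity.

Finally, (F1) and (F2) show that any topological isomorphism between compact subgroups satisfies (M) for some $\omega=\mu+\mathrm{id}$ and $\tau=\nu+\mathrm{id}$, with both triples compatible. For an embedding take $\omega=\tau=\mathrm{id}$. ∎

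## 4. Pseudovector structures

This section is needed only for Theorem C. Put $\kappa(t)=t$ in the normed case and $\kappa(t)=\max(1,t)$ in the subnormed case. In both cases $\kappa(st)\le\kappa(s)\kappa(t)$, and the condition on the value is equivalent to
$$|t*x|\le\kappa(t)|x|\qquad(t\ge0).\tag{K}$$
A nonzero normed PV group is unbounded, so we may assume that $r=\infty$ in the normed case.

Call a topological PV group in $\mathcal C$ satisfying (K) a *$\kappa$-group*. Under (K),
$$|t*x-s*y|\le\kappa(t)|x-y|+|t*y-s*y|,$$
so joint continuity follows from continuity of the orbits $t\mapsto t*y$. Unions of increasing sequences of $\kappa$-groups are therefore $\kappa$-groups. So are completions: the action extends by (K), and the new orbits are locally uniform limits of old ones.

**Lemma 7.** *Let $V$ be a $\kappa$-group, and let $u$ be a homomorphism from a finite group $F$ into an extension $D$ of the valued group $V$. Let $X\subseteq V$ be finite and $\varepsilon>0$. Then there are a $\kappa$-group $V'$ enlarging $V$ and a homomorphism $f:F\to V'$ satisfying (E).*

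*Proof.* We may assume that $F\le D$ and that $u$ is the inclusion. Let
$$W=V\oplus\bigoplus_{t>0}F.$$
Write $y[t]$ for the copy of $y\in F$ in the summand $t$, and put $y[0]=0$. Extend the action of $V$ by $a*y[t]=y[at]$. We construct a semivalue on $W$ in three steps.

**Step 1: the free semivalue.** Put
$$p\Big(v+\sum_ty_t[t]\Big)=\inf\Big\{\Big|v-\sum_tt*v_t\Big|+\sum_t\kappa(t)\,|v_t+y_t|\Big\}.$$
The infimum is over finitely supported families $(v_t)_{t>0}$ in $V$, and $v_t+y_t$ is computed in $D$. This is a semivalue. Reindexing $t\mapsto at$ shows that it satisfies (K). Moreover,
$$p(v+y[1])=|v+y|\qquad(v\in V,\ y\in F).$$
For "$\le$", take $v_1=v$ and all other $v_t=0$. For "$\ge$", apply the triangle inequality and (K) to
$$v+y=\Big(v-\sum_tt*v_t\Big)+\sum_{t\ne1}t*v_t+(v_1+y).$$

**Step 2: continuity at $0$.** We find a semivalue $q$ on $W$ that satisfies (K), extends the value of $V$, and has, for some constant $C$,
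$$q(y[t])\le Ct,\qquad\big|\,q(x+y[1])-|x+y|\,\big|\le\varepsilon/2\qquad(x\in X,\ y\in F,\ t>0).\tag{Q}$$

In the normed case take $q=p$. In the subnormed case choose $\sigma\in(0,1]$ with $|a*x|\le\varepsilon/2$ for $a<\sigma$ and $x\in X$. Let $T$ be the endomorphism of $W$ that deletes the summands with $t<\sigma$. Adapting a formula from [N, 6.4], put
$$q(w)=\sup_{a>0}\frac{p(T(a*w))}{\kappa(a)}.$$
On $V$ this is the given value. For $w=y[t]$, only the terms with $at\ge\sigma$ contribute, and each is at most $\kappa(at)|y|/a\le t|y|/\sigma$. So $q$ is a finite semivalue satisfying the first part of (Q). It satisfies (K) because $\kappa$ is submultiplicative.

For $w=x+y[1]$, the terms with $a\ge\sigma$ are at most $p(w)=|x+y|$, with equality at $a=1$. The remaining terms equal $|a*x|\le\varepsilon/2$. This proves (Q).

**Step 3: continuity away from $0$.** We average over shifts of a grid, a device familiar from approximation algorithms (compare [HM]).

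First, for $v\in V$, $w\in W$ and $b,c>0$, condition (K) gives
$$q(v+b*w)\le\kappa(b/c)\,q(v+c*w)+|v-(b/c)*v|.$$
Using this also with $b$ and $c$ interchanged, we see that $b\mapsto q(v+b*w)$ is continuous on $(0,\infty)$. By (Q) we can therefore choose $\gamma>1$ such that
$$\big|\,q(x+y[b])-|x+y|\,\big|\le\varepsilon\qquad(1/\gamma\le b\le1,\ x\in X,\ y\in F).$$

For $\theta\in\mathbb R$ and $t>0$, let $t_\theta$ be the largest point of the grid $\{\gamma^{\theta+n}:n\in\mathbb Z\}$ not exceeding $t$. Let $R_\theta$ be the endomorphism of $W$ that fixes $V$ pointwise and sends $y[t]$ to $y[t_\theta]$. Define
$$\|w\|=\int_0^1q(R_\theta w)\,d\theta .$$
For fixed $w$, the interval $[0,1]$ splits into finitely many intervals on each of which $R_\theta w=v+\gamma^\theta*w'$ with $v\in V$ and $w'\in W$ fixed. So the integrand is bounded and piecewise continuous.

Thus $\|\cdot\|$ is a semivalue extending the value of $V$. It satisfies (K), because $R_{\theta+1}=R_\theta$ and
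$$R_\theta(a*w)=a*R_{\theta-\log_\gamma a}\,w\qquad(a>0).$$
By the choice of $\gamma$, the homomorphism $fy=y[1]$ satisfies (E).

For $0<s<t$, we have $s_\theta=t_\theta$ unless the grid meets $(s,t]$. This happens on a set of $\theta\in[0,1]$ of measure at most $\log_\gamma(t/s)$. Hence (Q) gives
$$\|y[t]\|\le Ct,\qquad\|y[t]-y[s]\|\le2Ct\log_\gamma(t/s).$$
So $t\mapsto y[t]$ is continuous on $[0,\infty)$. It follows that all orbits in $W$ are continuous and that $W$ is separable.

Finally, replace $\|\cdot\|$ by $\min(r,\|\cdot\|)$. This preserves (K), since $\kappa\ge1$ when $r=1$. It preserves (E), since $|x+y|\le r$. Let $V'$ be the separated quotient, to which the action descends by (K). It belongs to $\mathcal C$, because $NW=0$ and every element of $W$ is an element of $V$ plus a torsion element. ∎

**Proof of Theorem C.** Repeat the construction of Lemma 2 with $\kappa$-groups $G_n$ in place of finite groups, starting from the given group $G_0$. Take the sets $X$ in the tasks from countable dense sets $S_n\subseteq G_n$, chosen to increase with $n$. If the task at step $m$ is solvable in some extension of the valued group $G_m$, then Lemma 7 solves it in a $\kappa$-group $G_{m+1}$ enlarging $G_m$, because its box is open. Otherwise put $G_{m+1}=G_m$.

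The completion $G$ of $\bigcup_nG_n$ is a $\kappa$-group, and it is e.c. exactly as in Lemma 2. It satisfies (G2) by Proposition 4. For (G3), let $a\in G$ and take $b$ from Lemma 5. Applying (E) with $X=\{-a\}$ and $F=\langle b\rangle$ gives a torsion element $fb\in G$ with $|fb-a|\le2\varepsilon$. By Theorem A, $G$ is isometrically isomorphic to $\mathbb G$. ∎
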